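\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{question}[definition]{Question}

\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\CO{{\mathcal O}}
\def\CA{{\mathcal A}}
\def\si{\sigma}
\def\eps{\varepsilon}

\begin{document}

\title[Presentations and normal crossing surfaces]{Triangular presentations and irreducible normal crossing surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finitely-presented group is the fundamental group of an irreducible complex-projective surface whose only singularities are normal crossings. This gives a short proof of a theorem of Kapovich, removes the Whitney umbrellas from its statement, and answers a question of Simpson.
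\end{abstract}

\maketitle

\section{Introduction}

Few finitely-presented groups occur as fundamental groups of smooth projective varieties, see \cite{ABC}. Once singularities are allowed, all of them occur, even for irreducible varieties. This was shown by C.~Simpson \cite[Theorem 12.1]{Simpson} in response to a question of D.~Toledo. Simpson's varieties are very singular, which led him to the following problem (\cite[Question 12.2]{Simpson}; see also \cite[Problem 60]{Kollar-links}).

\begin{question}\label{ques:simpson}
Can every finitely-presented group be realized as the fundamental group of an irreducible complex-projective variety with at worst normal crossing singularities?
\end{question}

M.~Kapovich and J.~Koll\'ar \cite{KK} realized every such group by a \emph{reducible} normal crossing surface, and Koll\'ar \cite{Kollar-dual} later gave a simpler construction of reducible examples. Kapovich obtained irreducibility at the cost of one more type of singularity:

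\begin{theorem}[Kapovich, {\cite[Theorem 1.2]{Kapovich}}]\label{thm:kapovich}
Every finitely-presented group $G$ is the fundamental group of an irreducible complex-projective surface whose singularities are normal crossings and Whitney umbrellas. If $G$ is the fundamental group of a compact hyperbolic $3$-manifold with convex (possibly empty) boundary, normal crossings suffice.
\end{theorem}

His proof uses a universality theorem of Panov and Petrunin \cite{PP}, Thurston's hyperbolization theorem, and a genericity theorem for Dirichlet tilings of hyperbolic $3$-space. In this paper we prove, using only textbook algebraic geometry and topology,

\begin{theorem}\label{thm:main}
For every finitely-presented group $G$ there is an irreducible rational complex-projective surface $W$ such that $\pi_1(W)\cong G$ and all singularities of $W$ are normal crossings.
\end{theorem}

This contains both assertions of Theorem \ref{thm:kapovich}. It also answers Question \ref{ques:simpson}; we are not aware of an earlier answer.

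The surface $W$ is built directly from a presentation of $G$. Given generators $x_1,\dots,x_n$, we put
$$
A:=\{\pm1,\dots,\pm n\},\qquad x_{-i}:=x_i^{-1}.
$$

\begin{definition}
A presentation $\langle x_1,\dots,x_n\mid R_1,\dots,R_m\rangle$, $m\ge 1$, is \emph{triangular} if every relator has the form $x_ax_bx_c$, where $a,b,c\in A$ and $|a|,|b|,|c|$ are pairwise distinct.
\end{definition}

Every finitely-presented group has such a presentation (Lemma \ref{lem:presentation}). Our main tool turns it into a configuration of curves.

\begin{theorem}\label{thm:curves}
For every triangular presentation there are a smooth, simply-connected, rational projective surface $S$ and closed embeddings $\si_a:\P^1\to S$, $a\in A$, with the following properties.

1. The curves $C_a:=\si_a(\P^1)$ meet each other only at $3m$ distinct points, three for each relator $R_r=x_ax_bx_c$, $r=1,\dots,m$:
\begin{equation}\label{eq:nodes}
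\si_a(r)=\si_{-b}(r),\qquad \si_b(r)=\si_{-c}(r),\qquad \si_c(r)=\si_{-a}(r).
\end{equation}
Exactly two of the curves pass through each of these points, and they cross transversally.

2. There is a finite morphism $\phi:S\to\P^N$ such that $\phi\circ\si_a$ does not depend on $a$.
\end{theorem}

We obtain $S$ by blowing up finitely many points of $\P^1\times\P^1$, and the curves $C_a$ come from graphs of explicit rational functions (\S\ref{sec:curves}). We then define $W$ by gluing $C_a$ to $C_{-a}$ for every $a$. By Property 1, the three points \eqref{eq:nodes} merge into one ordinary triple point, and by Property 2 the result is projective (\S\ref{sec:gluing}). Each glued pair of curves contributes a generator to $\pi_1(W)$, and each triple point contributes a relator (\S\ref{sec:pi1}).

Several ideas here have appeared before. Simpson also achieves irreducibility by pinching one simply-connected variety, in his case a projective space, along a subvariety. Unwanted intersections are removed by blowing up in \cite{KK} and \cite{Kollar-dual}. The quotient in \S\ref{sec:gluing} is constructed as in \cite[Lemma 17]{Kollar-quot}, though we include the argument. Fundamental groups of surfaces glued along curves are computed by Franciosi, Pardini and Rollenske \cite{FPR}. Soukhanov \cite{Soukhanov} glues a rational surface to itself to get a normal crossing surface whose dual complex is the dunce hat. What we add is Theorem \ref{thm:curves}, which makes a projective gluing of this kind available for every group.

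\section{Preliminaries}\label{sec:prelim}

All varieties are defined over $\C$, and fundamental groups refer to the classical topology. A singular point of a surface is a \emph{normal crossing} if its analytic germ is isomorphic to the germ at the origin of $z_1z_2=0$ or of $z_1z_2z_3=0$ in $\C^3$. As in \cite{Kapovich}, the local branches may belong to the same irreducible component.

\medskip
{\bf Presentations.}

\begin{lemma}\label{lem:presentation}
Every finitely-presented group $G$ has a triangular presentation.
\end{lemma}

\begin{proof}
Write $G$ as the fundamental group of a finite connected simplicial complex and take the edge-path presentation. Its generators are the edges, each with a chosen orientation. Its relators are the boundaries of the $2$-simplices, which have the required form, and the edges $e$ of a maximal tree. Add four generators $u_1,\dots,u_4$ and four relators
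$$
u_1u_2u_3,\qquad u_1u_2u_4,\qquad u_1u_3u_4,\qquad u_2u_3u_4^{-1}.
$$
The first three give $u_2=u_3=u_4$. The last then gives $u_2=1$, so all $u_j$ are trivial and the group is unchanged. Now replace each relator $e$ by $eu_1u_2$.
\end{proof}

{\bf Standard results.} Besides van Kampen's theorem and the triangulability of a projective variety together with a subvariety, we use the following facts.

\medskip
(F1) Let $\beta:S\to Q$ be the blow-up of a smooth projective surface at a finite set, with exceptional divisor $E$. If $H$ is very ample on $Q$, then $k\beta^*H-E$ is ample for $k\gg0$ \cite[Exercise II.7.14]{Hartshorne}.

(F2) If $L$ is an ample divisor and $C$ is any divisor on a smooth projective variety $S$, then for $\ell\gg0$ the sheaf $\CO_S(\ell L-C)$ is globally generated and has $H^1=0$ \cite[II.7 and III.5.3]{Hartshorne}.

(F3) Analytification of coherent sheaves is exact and commutes with direct images under finite morphisms \cite[Expos\'e XII, 1.3.1 and 4.2]{SGA1}.

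(F4) Consider a commutative diagram of spaces
$$
\begin{array}{ccccc}
Y&\supset&Y_0&\longrightarrow&Y_1\\
\downarrow&&\downarrow&&\downarrow\\
Y'&\supset&Y_0'&\longrightarrow&Y_1'
\end{array}
$$
in which $(Y,Y_0)$ and $(Y',Y_0')$ are CW pairs. If the vertical maps are homotopy equivalences, then so is the induced map $Y\cup_{Y_0}Y_1\to Y'\cup_{Y_0'}Y_1'$ \cite[7.5.7]{Brown}.

\section{Configurations of rational curves}\label{sec:curves}

In this section we prove Theorem \ref{thm:curves}. Fix a triangular presentation, and let $(t,y)$ be the coordinates on $\P^1\times\P^1$.

\begin{lemma}\label{lem:graphs}
There are distinct rational functions $f_a(t)$, $a\in A$, such that:

1. Each $f_a$ has simple poles at $-1,\dots,-m$ and no other poles in $\P^1$.

2. The graphs of the $f_a$ in $\P^1\times\P^1$ are pairwise transversal.

3. If $R_r=x_ax_bx_c$, the coincidences among the $2n$ numbers $f_d(r)$, $d\in A$, are exactly
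$$
f_a(r)=f_{-b}(r),\qquad f_b(r)=f_{-c}(r),\qquad f_c(r)=f_{-a}(r).
$$
\end{lemma}

\begin{proof}
By Lagrange interpolation, choose polynomials $h_d$, $d\in A$, of degree $<m$ such that for each relator $R_r=x_ax_bx_c$,
$$
h_{-b}(r)=a,\quad h_{-c}(r)=b,\quad h_{-a}(r)=c,\quad h_d(r)=d\ \text{ for all other } d.
$$
The six indices $\pm a,\pm b,\pm c$ are distinct, so the numbers $h_d(r)$ have exactly the coincidences listed in (3). Put
$$
P(t):=(t-1)\cdots(t-m),\qquad F_a:=aP+\eps h_a,\qquad f_a(t):=\frac{F_a(t)}{P(-t)}.
$$
For $\eps\ne0$ we get (3), because $f_d(r)=\eps h_d(r)/P(-r)$.

For $\eps=0$, the polynomials $F_a$ and $F_a-F_b$ ($a\ne b$) are nonzero multiples of $P$. Hence we can fix a small $\eps\neq0$ for which each of them has degree $m$, has only simple roots, and does not vanish at $-1,\dots,-m$. This gives (1). Away from the poles, the graphs of $f_a$ and $f_b$ meet over the zeros of $f_a-f_b$. These zeros are finite and simple, so the intersections are transversal. Over a pole we use the coordinate $1/y$. The function
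$$
\frac1{f_a}-\frac1{f_b}=P(-t)\,\frac{F_b-F_a}{F_aF_b}
$$
has a simple zero there, so this intersection is transversal too.
\end{proof}

{\em Proof of Theorem \ref{thm:curves}.} Let $T\subset\P^1\setminus\{1,\dots,m\}$ be the finite set of remaining values of $t$ over which two of the graphs meet. Let $\beta:S\to\P^1\times\P^1$ be the blow-up of the finite set
$$
\{(t,f_a(t)):\ t\in T,\ a\in A\}.
$$
Thus we blow up, once each, \emph{all} points of the graphs lying over $T$, including those that lie on only one graph. The surface $S$ is smooth, projective, rational and simply-connected. Let $E\subset S$ be the exceptional divisor, $\rho:=t\circ\beta:S\to\P^1$ the projection, and $\si_a:\P^1\to S$ the lift of the map $t\mapsto(t,f_a(t))$. Then $\si_a$ is a section of $\rho$, hence a closed embedding.

1. The graphs are pairwise transversal, so their strict transforms $C_a$ are disjoint over $T$. Nothing has changed over $1,\dots,m$. Property 1 therefore follows from Lemma \ref{lem:graphs}. In particular, $C:=\bigcup_aC_a$ is a nodal curve, and its nodes are the points \eqref{eq:nodes}.

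2. Let $H:=\{t=\infty\}+\{y=\infty\}$, a very ample divisor on $\P^1\times\P^1$. By (F1), $L:=k\beta^*H-E$ is ample for some $k$. The support of $L$ contains no $C_a$ and no node of $C$. Each graph is smooth and has been blown up exactly at its points over $T$. Together with Lemma \ref{lem:graphs}(1), this gives
$$
\si_a^*L=k\bigl([\infty]+[-1]+\dots+[-m]\bigr)-\sum_{t\in T}[t]=:\Delta .
$$
The divisor $\Delta$ does not depend on $a$, and it has positive degree since $L$ is ample. The Cartier divisors $L|_C$ and $(\rho|_C)^*\Delta$ agree on the smooth part of $C$, and both are zero near the nodes. Hence they are equal.

Choose $\ell>0$ as in (F2), and choose two sections $v_0,v_1$ of $\CO_{\P^1}(\ell\Delta)$ without a common zero. Since $H^1(S,\CO_S(\ell L-C))=0$, their pull-backs to $C$ extend to sections $s_0,s_1$ of $\CO_S(\ell L)$. Let $s_2,\dots,s_N$ be a basis of the sections of $\CO_S(\ell L)$ vanishing on $C$. These have no common zero outside $C$, because $\CO_S(\ell L-C)$ is globally generated. We obtain a morphism
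$$
\phi:=(s_0:\dots:s_N):S\to\P^N .
$$
Since $\phi^*\CO(1)$ is ample, $\phi$ contracts no curve, so it is finite. Finally, $\phi\circ\si_a=(v_0:v_1:0:\dots:0)$ for every $a$. \qed

\begin{remark}
Blowing up the points that lie on a single graph is what makes $\si_a^*E$ independent of $a$. Some such precaution is needed: gluing two sections that have been blown up unequally can produce a non-projective surface, see \cite[Example 14]{Kollar-quot}.
\end{remark}

\section{Gluing the curves}\label{sec:gluing}

Let $S$, $\si_a$ and $\phi$ be as in Theorem \ref{thm:curves}, and let $C=\bigcup_a C_a$. Let $\sim$ be the equivalence relation on $S$ generated by
$$
\si_a(t)\sim\si_{-a}(t),\qquad a\in A,\ t\in\P^1 .
$$
The point $\si_a(t)$ is a node of $C$ if and only if $t=r\in\{1,\dots,m\}$ and $x_a^{\pm1}$ occurs in $R_r$. This condition is the same for $a$ and $-a$. So there are three types of equivalence classes:
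\begin{enumerate}
\item[(i)] a single point of $S\setminus C$;
\item[(ii)] two distinct smooth points $\si_a(t)$, $\si_{-a}(t)$ of $C$;
\item[(iii)] the three nodes \eqref{eq:nodes} belonging to one relator.
\end{enumerate}

\begin{proposition}\label{prop:gluing}
There are an irreducible projective surface $W$ and a finite birational morphism $\nu:S\to W$ whose fibers are the equivalence classes of $\sim$. All singularities of $W$ are normal crossings.
\end{proposition}

\begin{proof}
Let $\psi:\P^1\to\P^N$ be the common value of the maps $\phi\circ\si_a$. Define
$$
\CA:=\ker\Bigl[\phi_*\CO_S\to\bigoplus_{i=1}^n\psi_*\CO_{\P^1}\Bigr],\qquad
g\mapsto(g\circ\si_i-g\circ\si_{-i})_i .
$$
The map is $\CO_{\P^N}$-linear, so $\CA$ is coherent, and it is clearly a subalgebra of $\phi_*\CO_S$. Let $W:=\operatorname{Spec}_{\P^N}\CA$. It is finite over $\P^N$, hence projective. It is reduced and irreducible, because the rings of sections of $\CA$ are subrings of $\C(S)$. The inclusion $\CA\subset\phi_*\CO_S$ defines a finite surjection $\nu:S\to W$, and by construction $\nu\circ\si_i=\nu\circ\si_{-i}=:\tau_i$. Since $W\to\P^N$ is affine, the definition of $\CA$ amounts to the exactness of
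$$
0\to\CO_W\to\nu_*\CO_S\to\bigoplus_{i=1}^n(\tau_i)_*\CO_{\P^1}.
$$
By (F3), this sequence remains exact for holomorphic functions. Thus for $w\in W$ the analytic local ring $\CO^{an}_{W,w}$ consists of the germs $g$ of holomorphic functions on $S$ along the finite set $\nu^{-1}(w)$ that satisfy
\begin{equation}\label{eq:match}
g\circ\si_i=g\circ\si_{-i}\quad\text{near }\tau_i^{-1}(w),\qquad i=1,\dots,n .
\end{equation}
The fiber $\nu^{-1}(w)$ is a union of equivalence classes. The germ equal to $1$ near one of these classes and to $0$ near the others satisfies \eqref{eq:match} and is idempotent. A local ring has no idempotents other than $0$ and $1$, so the fiber is a single class. We now compute $\CO^{an}_{W,w}$ for each type of class.

\medskip
{\bf Type (i).} Condition \eqref{eq:match} is empty, so $\nu$ is a local isomorphism. In particular, $W$ is a surface and $\nu$ is birational.

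\medskip
{\bf Type (ii).} Identify the germs of $S$ at $\si_a(t)$ and $\si_{-a}(t)$ with the planes $z_1=0$ and $z_2=0$ in $\C^3$, so that $\si_a$ and $\si_{-a}$ become the same parametrization of the $z_3$-axis. Then $g$ is a pair of germs $g'(z_2,z_3)$, $g''(z_1,z_3)$ that agree on this axis. Every such pair is the restriction of a germ on $\C^3$, namely $g'+g''-g'(0,z_3)$. Hence $\CO^{an}_{W,w}\cong\C\{z_1,z_2,z_3\}/(z_1z_2)$.

\medskip
{\bf Type (iii).} Let $R_r=x_ax_bx_c$. At each of the three nodes \eqref{eq:nodes} two parametrized curves cross transversally. By the inverse function theorem, there are local coordinates in which these curves are $s\mapsto(s,0)$ and $s\mapsto(0,s)$, where $s=t-r$. So we can identify the three germs of $S$ with the three coordinate planes in $\C^3$ in such a way that
$$
\si_{\pm a}(r+s)=(s,0,0),\quad \si_{\pm b}(r+s)=(0,s,0),\quad \si_{\pm c}(r+s)=(0,0,s).
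$$
Condition \eqref{eq:match} now says that $g$ is a triple of germs $g_{12},g_{23},g_{13}$ on these planes, any two of which agree on their common axis. Let $g_j$ be the resulting germ on the $z_j$-axis and $g_0$ the value at the origin. The germ
$$
g_{12}(z_1,z_2)+g_{23}(z_2,z_3)+g_{13}(z_1,z_3)-g_1(z_1)-g_2(z_2)-g_3(z_3)+g_0
$$
on $\C^3$ restricts to the given triple. Hence $\CO^{an}_{W,w}\cong\C\{z_1,z_2,z_3\}/(z_1z_2z_3)$.
\end{proof}

\section{The fundamental group}\label{sec:pi1}

\begin{proposition}\label{prop:pi1}
The surface $W$ of Proposition \ref{prop:gluing} satisfies
$$
\pi_1(W)\cong\langle x_1,\dots,x_n\mid R_1,\dots,R_m\rangle .
$$
\end{proposition}

\begin{proof}
We build a space $X$ that visibly has this fundamental group, and then collapse it onto $W$.

For $i=1,\dots,n$, attach a cylinder $Z_i=\P^1\times[-1,1]$ to $S$ by $(t,\pm1)\mapsto\si_{\pm i}(t)$. Attaching $Z_i$ amounts to attaching one $1$-cell and one $3$-cell. As $S$ is simply-connected, the fundamental group of the resulting space is free of rank $n$. To name its generators, let $I_a(t)$ be the segment $\{t\}\times[-1,1]$ in $Z_{|a|}$, oriented from $\si_{-a}(t)$ to $\si_a(t)$. Join its ends to a base point by paths in $S$, and call the class of this loop $x_a$. It does not depend on the paths, because $S$ is simply-connected, or on $t$, because $\P^1$ is connected. The classes $x_1,\dots,x_n$ form a free basis, and $x_{-a}=x_a^{-1}$.

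For each relator $R_r=x_ax_bx_c$, equations \eqref{eq:nodes} say that the segments $I_a(r),I_b(r),I_c(r)$ form a closed path. It represents the conjugacy class of $R_r$. Attach a solid triangle $U_r$ with these three segments as its sides, and let $X$ be the space obtained by doing this for all $r$. By van Kampen's theorem, $\pi_1(X)$ has the stated presentation.

It remains to show that $X$ is homotopy equivalent to $W$. Since $\nu$ is a continuous surjection of compact Hausdorff spaces, $W$ is the topological quotient $S/\!\sim$. Put $D:=\nu(C)$, and let $K\subset X$ be the union of the cylinders and triangles. Then $K\cap S=C$ and
$$
X=S\cup_CK,\qquad W=S\cup_CD .
$$
Let $J\subset\coprod_iZ_i$ be the union of the $3m$ segments used as sides of triangles. These segments are pairwise disjoint in $\coprod_i Z_i$, since the three sides of $U_r$ lie in different cylinders. The spaces $K$ and $D$ are the push-outs of the top and bottom rows of the diagram
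$$
\begin{array}{ccccc}
\coprod_iZ_i&\supset&J&\longrightarrow&\coprod_rU_r\\
\downarrow&&\downarrow&&\downarrow\\
\coprod_i\P^1&\supset&\{3m\text{ points}\}&\longrightarrow&\{m\text{ points}\}.
\end{array}
$$
The vertical maps project each cylinder to $\P^1$ and collapse each segment and each triangle to a point. They are homotopy equivalences, so by (F4) the induced map $K\to D$ is one as well. On $C$ this map equals $\nu$. A second application of (F4), with the identity map of the pair $(S,C)$, shows that $S\cup_CK\to S\cup_CD$ is a homotopy equivalence.
\end{proof}

{\em Proof of Theorem \ref{thm:main}.} Choose a triangular presentation of $G$ (Lemma \ref{lem:presentation}) and apply Theorem \ref{thm:curves} to it. Proposition \ref{prop:gluing} gives an irreducible projective surface $W$ with only normal crossing singularities. It is birational to $S$, hence rational. By Proposition \ref{prop:pi1}, $\pi_1(W)\cong G$. \qed

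\begin{remark}
The projection $\rho$ descends to a map $W\to\P^1$. Its general fiber is a rational curve with $n$ nodes, whose fundamental group is free on $x_1,\dots,x_n$. As $t\to r$, three of the nodes collide and a loop representing $R_r$ shrinks to a point. Imposing relators as vanishing cycles is familiar from the symplectic Lefschetz fibrations of \cite{ABKP}.
\end{remark}

\end{document}
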